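\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ppk}{\mathcal{P}^+_{k}}
\newcommand{\Pmk}{\mathcal{P}^-_{k}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{Span}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\parindent=0pt
\parskip=4pt

\title[\textbf{Concavity at small scales}]{\textbf{Concavity at small scales for the\\ truncated Laplacians}}
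\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an interior estimate of $C^{1,\alpha}$ type for the truncated Laplacians $\Ppk$, for all $k$ and in every dimension $N$. In any ball of radius $r$, a viscosity solution with bounded right hand side differs by $O(r^{1+\alpha})$ from the sum of a linear function and a concave function of $N-k$ variables (Theorem 1). Consequently the gradient is H\"older continuous in $k$ directions at each scale, the solution is semiconcave with a H\"older modulus, and its singular set is rectifiable. The result holds with first order terms and variable coefficients, for a class of degenerate operators that need not be convex or rotationally invariant. It contains the classical $C^{1,\alpha}$ estimate as the case $k=N$. We also show that the H\"older modulus cannot be replaced by a linear one: for $k\geq6$ and $N\geq 2k$ there are solutions of $\Ppk(D^2u)=0$ that force $\alpha\leq 4/(k-1)$.
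\end{abstract}

\maketitle

\section{Introduction}

We list the eigenvalues of a symmetric $N\times N$ matrix $X$ increasingly, $\lambda_1(X)\leq\dots\leq\lambda_N(X)$. Given an integer $1\leq k\leq N$, the truncated Laplacians are
\[
\Pmk(X)=\lambda_1(X)+\dots+\lambda_k(X),\qquad \Ppk(X)=\lambda_{N-k+1}(X)+\dots+\lambda_N(X).
\]
As $\Pmk(X)=-\Ppk(-X)$, only the second one needs to be discussed. This paper is about the gradient of the viscosity solutions of
\begin{equation}\label{model}
\Ppk(D^2u)+H(x,Du)=f(x),
\end{equation}
where $f$ is bounded and $|H(x,p)|\leq b|p|$.

The operators originate in the geometry of $k$-convexity \cite{Sha,Wu,HL} and in the level set formulation of mean curvature flow in higher codimension \cite{AS}. The two extreme cases are well understood: solutions of \eqref{model} are $C^{1,\alpha}$ if $k=N$ and semiconcave if $k=1$. Birindelli, Galise and Ishii \cite{BGI1,BGI2} solved the Dirichlet problem for all $k$, but their Lipschitz estimate, and with it their construction of eigenfunctions, is confined to $k=1$. The H\"older estimates of \cite{FV,FG} require both $\lambda_1$ and $\lambda_N$ to appear in the equation. Interior Lipschitz continuity for $1<k<N$ has been proved only very recently, by Caneti and Ferrari \cite{CF}. The results we know that go beyond Lipschitz continuity, such as \cite{K,OS}, draw the regularity from smooth data and carry it inside from the boundary.

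At first sight there is nothing to add to \cite{CF}. Let us call \emph{concave $k$-cylinder} a concave function $\phi$, defined in a convex open set, for which there are a $k$-dimensional subspace $V$ and a vector $p$ such that
\[
\phi(x)-\phi(y)=p\cdot(x-y)\qquad\text{whenever }x-y\in V.
\]
Thus $\phi$ is a linear function plus an arbitrary concave function of $N-k$ variables. Every such function solves $\Ppk(D^2\phi)=0$, so gradients can jump as soon as $k<N$. They do so even in the Dirichlet problem of \cite{BGI2}: for $0<|a|<1$, the solution of $\Ppk(D^2u)=-1$ that vanishes on the boundary of the uniformly convex set $B_1(a)\cap B_1(-a)$ is $(1-|a|^2-|x|^2-2|a\cdot x|)/2k$.

We will show that the cylinders are the only obstruction to $C^{1,\alpha}$ regularity. They play for $\Ppk$ the part that affine functions play for the Laplacian.

Neither the convexity of $\Ppk$ nor its invariance under rotations is needed. We fix $\theta\in(0,1]$ and consider any function $F$ on symmetric matrices such that
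\begin{enumerate}
\item[(F1)] $F(tX)=tF(X)$ for $t\geq0$;
\item[(F2)] $\theta\big(\Ppk(Y)-\Ppk(X)\big)\leq F(Y)-F(X)\leq\tr(Y-X)$ if $X\leq Y$;
\item[(F3)] $F(X)\geq0$ if $\lambda_{N-k+1}(X)\geq0$.
\end{enumerate}
Examples are the sums $\sum_{i>N-k}a_i\lambda_i(X)$ with arbitrary weights $a_i\in[\theta,1]$, and all the Isaacs operators obtained from them by taking infima and suprema. In Section \ref{sec:convex} we check that every convex, invariant, homogeneous, degenerate elliptic operator with $F(-I)<0$ is also of this type, up to a positive factor. Concave $k$-cylinders solve $F(D^2\phi)=0$ for all these operators.

Let $\sigma$ be a map from $B_1$ to the invertible $N\times N$ matrices with
\begin{equation}\label{sigma}
\|\sigma(x)\|\leq\Lambda,\qquad \|\sigma(x)^{-1}\|\leq\Lambda,\qquad \|\sigma(x)-\sigma(y)\|\leq\Lambda|x-y|,
\end{equation}
and consider, in the viscosity sense, the two inequalities
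\begin{equation}\label{eq}
-b|Du|-M\leq F\big(\sigma(x)^TD^2u\,\sigma(x)\big)\leq b|Du|+M\qquad\text{in }B_1.
\end{equation}
They cover \eqref{model} in $\R^N$ and, in local coordinates, on a Riemannian manifold.

\begin{theorem}\label{main}
Assume {\rm(F1)--(F3)} and \eqref{sigma}. There exist $\alpha=\alpha(N,k,\theta)\in(0,1)$ and $C=C(N,k,\theta,\Lambda,b)$ with the following property. If $u\in C(B_1)$ is bounded and satisfies \eqref{eq}, then for every $x_0\in B_{1/2}$ and $0<r\leq1/4$ there is a concave $k$-cylinder $\phi$ such that
\[
|u-\phi|\leq C\,(\osc_{B_1}u+M)\,r^{1+\alpha}\qquad\text{in }B_r(x_0).
\]
\end{theorem}

For $k=N$ the cylinders are affine and (F2) is uniform ellipticity, so we recover the classical $C^{1,\alpha}$ estimate \cite{CC} for homogeneous operators. For $k<N$, one half of that estimate survives in all directions, and both halves survive in $k$ directions. In the next statement $D^+u$ is the superdifferential of $u$, and $\pi_V$ is the orthogonal projection onto $V$.

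\begin{corollary}\label{cor}
Let $u$ be as in Theorem \ref{main}, with $\osc_{B_1}u+M\leq1$.
\begin{enumerate}
\item[\rm(i)] For $x,y\in B_{1/2}$ and $t\in[0,1]$,
\[
tu(x)+(1-t)u(y)-u\big(tx+(1-t)y\big)\leq C\,t(1-t)|x-y|^{1+\alpha}.
\]
\item[\rm(ii)] For $x_0\in B_{1/4}$ and $0<r\leq1/8$ there are a $k$-dimensional subspace $V$ and $p\in\R^N$ such that
\[
|\pi_V(q-p)|\leq Cr^\alpha\qquad\text{for all }x\in B_r(x_0),\ q\in D^+u(x).
\]
\item[\rm(iii)] At every $x\in B_1$ the set $D^+u(x)$ is nonempty, of dimension at most $N-k$, and
\[
\lim_{t\to0^+}\frac{u(x+th)-u(x)}{t}=\min_{q\in D^+u(x)}q\cdot h .
\]
For $j\geq1$ the set $\{x:\dim D^+u(x)=j\}$ is countably $(N-j)$-rectifiable. On the complement of these sets $Du$ exists and is continuous.
\end{enumerate}
\end{corollary}

In particular this applies to all the solutions constructed in \cite[Theorem 1]{BGI2}.

For the equation $\Ppk(D^2u)=0$, inequality (i) holds with $\alpha=1$ both when $k=1$ and when $k=N$. Since $\Ppk$ is convex, the Evans--Krylov theory also suggests that the Hessian should be bounded from above for every $k$. This is false.

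\begin{theorem}\label{counter}
Let $k\geq6$ and $N\geq2k$. There are a solution $u\in C(\ol B_1)$ of $\Ppk(D^2u)=0$ in $B_1$ and sequences $x_n\to0$, $h_n\to0$, $h_n\neq0$, such that
\[
u(x_n+h_n)+u(x_n-h_n)-2u(x_n)\geq\tfrac12\,|h_n|^{1+\frac{4}{k-1}}.
\]
\end{theorem}

So Theorem \ref{main} is optimal in kind. The cylinders cannot be dispensed with, and no positive exponent works in all dimensions, even for the model equation.

Let us describe the proof of Theorem \ref{main}. The derivatives of a solution satisfy no Harnack inequality, as the cylinders show. Our substitute is a Hopf lemma for the increments $u(x+se)-u(x)$, seen as functions of $(x,s)$. It cuts a cap off the convex hull of the gradient range, unless $u$ is close to a concave cone. The difficulty is that this convex set is expected to shrink in $k$ directions only, so that it becomes more and more eccentric. We therefore normalize it by an affine map at each step and keep track of a volume rather than of a diameter. The normalized operators degenerate, and to keep the Hopf lemma uniform we build its barrier out of the solution itself.

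Several ingredients have precedents. Two-point arguments for regularity go back to Ishii and Lions \cite{IL}, and maximum principles on collinear points are used for interior estimates in \cite{HLT}. Cutting the gradient range is a familiar device in the calculus of variations, see e.g. \cite{DS}. Repeated normalization by John's lemma comes from Caffarelli's work on the Monge--Amp\`ere equation \cite{C}. Lemma \ref{alg} below is a two-point relative of the ellipticity along eigenvalues of one sign which is behind the gradient estimate of \cite{CW}.

We end with a comparison with \cite{CF}. For the operators $\sum_ia_i\lambda_i$ with $a_i\geq0$, Caneti and Ferrari prove that all solutions are Lipschitz exactly when $a_1+a_N>0$. Our conclusion is stronger, but we need the positive weights to form a single block ending at $a_N$. The condition $a_N>0$ is necessary for (i), because otherwise $|x_1|$ is a solution. Weights with gaps are not treated here. We also leave open the best exponent $\alpha$, and in particular whether $\alpha=1$ is allowed for $\Ppk(D^2u)=0$ when $1<k<N$ and Theorem \ref{counter} does not apply.

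\section{Homogeneous equation}\label{sec:hom}

We write $X[\xi]=X\xi\cdot\xi$, and $\tr_VX$ for the trace of this quadratic form on a subspace $V$. Recall that $\Ppk(X)$ is the maximum of $\tr_VX$ over $\dim V=k$. Throughout this section and the next, $F$ satisfies (F1)--(F3). Then $F(0)=0$, $F$ is nondecreasing and continuous, and
\begin{equation}\label{shift}
k\theta t\leq F(X+tI)-F(X)\leq Nt\qquad\text{for }t\geq0 .
\end{equation}
Moreover
\begin{align}
F(X)&\geq\theta\lambda_N(X)&&\text{if }\lambda_{N-k+1}(X)\geq0,\label{pos}\\
F(X)&\leq\theta\lambda_{N-k+1}(X)&&\text{if }X\leq0.\label{neg}
\end{align}
For \eqref{pos}, compare $X$ with the matrix obtained by replacing its positive eigenvalues by $0$, and use (F2), (F3). For \eqref{neg}, compare $X$ with $0$.

If $\sigma_0$ is a constant invertible matrix, the equation $F(\sigma_0^TD^2v\,\sigma_0)=0$ satisfies the comparison principle in bounded domains. Indeed, by \eqref{shift}, adding $\ep|x|^2$ makes a subsolution strict, and \cite[Section 5.C]{CIL} applies. In a ball the Dirichlet problem with continuous data is solved by Perron's method, affine functions serving as barriers.

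\subsection{Failure of semiconcavity}

We start with the negative result. The solution will vanish on two orthogonal subspaces and be negative between them.

\begin{proof}[Proof of Theorem \ref{counter}]
Write $x=(x',x'')\in\R^k\times\R^{N-k}$, $s=|x'|$, $t=|x''|$, $r=|x|$, and set
\[
\beta=\frac4{k-1}\in(0,1),\qquad m=1+\frac\beta4,\qquad U(x)=(st)^m\,r^{1+\beta-2m}.
\]
Since $st\leq r\min\{s,t\}$, we have $0\leq U\leq\min\{s,t\}$ in $\ol B_1$.

{\bf Claim:} $-U$ is a supersolution of $\Ppk(D^2u)=0$.

At the points where $st=0$ no $C^2$ function touches $-U$ from below, because $m<2$ and $1+\beta<2$. Let $st>0$. The eigenvalues of $D^2U$ are $U_s/s$, $U_t/t$ and the two eigenvalues of the Hessian of $U$ in the plane $(s,t)$. First,
\[
\frac{U_s}{s}=\Big(\frac m{s^2}+\frac{1+\beta-2m}{r^2}\Big)U\geq\frac{3\beta}4\,\frac U{r^2},
\]
and the same bound holds for $U_t/t$. Next, put $(s,t)=r(\cos\omega,\sin\omega)$ and $\zeta=U_\omega/U=2m\cot2\omega$, so that $\zeta'=-4m-\zeta^2/m$. In the polar frame the planar Hessian is $r^{-2}UQ$, where
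\[
Q=\begin{pmatrix}\beta(1+\beta)&\beta\zeta\\[2pt] \beta\zeta&-3+\dfrac{\beta\zeta^2}{4+\beta}\end{pmatrix},
\qquad \det(Q+3I)=\frac{3\beta(1-\beta)}{4+\beta}\,\zeta^2\geq0 .
\]
Hence $\lambda_1(Q)\geq-3$, and clearly $\lambda_2(Q)\geq\beta(1+\beta)\geq3\beta/4$. It follows that
\[
\Pmk(D^2U)\geq\Big(-3+(k-1)\frac{3\beta}4\Big)\frac U{r^2}=0,
\]
and the claim is proved.

The functions $-s$ and $-t$ are subsolutions, since each is constant along a subspace of dimension at least $k$. So is their maximum. If $u$ is the solution in $B_1$ with boundary values $-U$, comparison gives
\[
-\min\{s,t\}\leq u\leq-U .
\]
Take $x_n=(e_1+e_N)/n$ and $h_n=(e_1-e_N)/n$ with $n\geq3$. Then $u(x_n\pm h_n)=0$, while $-2u(x_n)\geq2U(x_n)=2^{1-m}|h_n|^{1+\beta}$.
\end{proof}

\subsection{A Hopf lemma for the increments}

The ellipticity of $F$ will be used through the following inequality. Note that the size of $X$, $Y$ and $q$ does not enter the conclusion.

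\begin{lemma}\label{alg}
Let $F(X)\geq0\geq F(Y)$. Suppose that for a unit vector $\nu$, a vector $q$ and numbers $a_0,a_1\in\R$, $a_2>0$, $\eta\geq0$ we have
\begin{equation}\label{algh}
Y[\xi+t\nu]-X[\xi]\geq a_0t^2+2a_1t\,(q\cdot\xi)+a_2(q\cdot\xi)^2-\eta|\xi|^2
\end{equation}
for all $\xi\in\R^N$, $t\in\R$. Then, with $\delta=N\eta/\theta$,
\[
a_0\leq\delta+2|a_1|\sqrt{\delta/a_2}.
\]
\end{lemma}

\begin{proof}
Let $Z=X-\eta I$. Taking $t=0$ we find $Y-Z\geq a_2\,q\otimes q\geq0$. By \eqref{shift}, $F(Y)-F(Z)\leq N\eta$, so (F2) gives $\Ppk(Y)\leq\Ppk(Z)+\delta$. Let $V$ be spanned by orthonormal eigenvectors for the $k$ largest eigenvalues of $Z$. Then
\begin{equation}\label{planes}
\tr_WY\leq\tr_VZ+\delta\qquad\text{whenever }\dim W=k.
\end{equation}
The choice $W=V$ yields $a_2|\pi_Vq|^2\leq\delta$. Next, let $v\in V$ be a unit vector and let $w$ be a unit vector orthogonal to $V\cap v^\perp$. Using \eqref{planes} with $W=(V\cap v^\perp)\oplus\R w$, and $Y\geq Z$, we get
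\begin{equation}\label{swap}
Y[w]\leq Z[v]+\delta .
\end{equation}
Split $\nu=\nu_1+\nu_2$ with $\nu_1\in V$ and $\nu_2\perp V$.

If $Z[\nu_1]<0$, apply \eqref{swap} with $v=\nu_1/|\nu_1|$ and $w=\nu$. Together with \eqref{algh} for $\xi=0$, this gives $a_0\leq Y[\nu]\leq\delta$.

If $Z[\nu_1]\geq0$, then \eqref{algh} with $\xi=-\nu_1$ and $t=1$ gives
\[
Y[\nu_2]\geq a_0-2|a_1|\,|\pi_Vq|\geq a_0-2|a_1|\sqrt{\delta/a_2},
\]
and it remains to see that $Y[\nu_2]\leq\delta$. We may assume $\nu_2\neq0$. By \eqref{pos} and $F(Y)\leq0$ we have $\lambda_{N-k+1}(Z)\leq\lambda_{N-k+1}(Y)\leq0$. Hence $Z[v]\leq0$ for some unit vector $v\in V$, and we conclude by \eqref{swap} with $w=\nu_2/|\nu_2|$.
\end{proof}

After a linear change of variables the equation takes the form
\begin{equation}\label{eqT}
F(T\,D^2v\,T)=0\qquad\text{in }B_1,
\end{equation}
with $T$ symmetric and positive definite. In the next statement $0\leq j<N$ and $z=(z',z'')\in\R^j\times\R^{N-j}$. There is no upper bound on the first $j$ entries of $T$; condition \eqref{conf} makes up for this.

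\begin{proposition}\label{hopf}
Given $L,R,c>0$ there is $\ep=\ep(N,\theta,L,R,c)>0$ such that the following holds. Let $T=\diag(t_1,\dots,t_N)>0$ with $t_i\leq1$ for $i>j$, and let $e\in\R^N$ satisfy $0<|e|\leq1/2$ and $|T^{-1}e|\leq R$. Let $v$ be an $L$-Lipschitz solution of \eqref{eqT} with $v(0)=0$ and
\begin{equation}\label{conf}
v(z)\leq-|z'|+L|z''|+\ep\qquad\text{in }B_{1/2}.
\end{equation}
If, for some $\mu\in\R$,
\[
Dv\cdot e\geq\mu\quad\text{a.e. in }B_1\qquad\text{and}\qquad v(e)\geq\mu+c,
\]
then $Dv\cdot e\geq\mu+\ep$ a.e. in $B_\ep$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We construct the barrier. Set
\[
\rho=\min\Big\{\frac18,\frac c{4L}\Big\},\qquad A=\frac{(L+1)^2}{\rho},\qquad \kappa=\frac{4AN}{\theta\rho},
\]
fix an integer $n\geq3$ with $n-1\geq192R^2\kappa$, and let $\tau=2^{-n-1}c$. For $(z,s)\in\ol B_\rho\times[0,1]$ define
\[
g(z)=\frac2\rho\big(v(z)-A|z''|^2\big),\qquad \varphi(z,s)=g(z)+\frac{1+s}2,
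\]
\[
W(z,s)=v(z+se)-v(z)-s\mu-\tau s\,\varphi_+(z,s)^n .
\]
We require $\ep\leq\rho/4$. Then \eqref{conf} gives
\[
v(z)-A|z''|^2\leq-|z|+(L+1)|z''|-A|z''|^2+\ep\leq-|z|+\frac\rho2,
\]
so that $\varphi\leq2-2|z|/\rho$. Since $Dv\cdot e\geq\mu$, we have $W\geq0$ wherever $\varphi\leq0$, and in particular for $|z|=\rho$. Also $W(z,0)=0$ and $W(z,1)\geq c-2L\rho-2^n\tau\geq0$.

\textbf{Step 2.} We prove that $W\geq0$. If not, all minimum points of $W$ lie in $B_\rho\times(0,1)$ and satisfy $\varphi>0$.

Assume for a moment that $v$ is $C^2$, and let $(z,s)$ be such a point. Put $G(g,s)=\tau s\big(g+\frac{1+s}2\big)^n$. At the point $(g(z),s)$,
\[
G_{gg}=\tau n(n-1)s\varphi^{n-2}>0,\qquad G_g=\frac{\varphi}{n-1}G_{gg},
\]
\[
G_{gs}=\tau n\varphi^{n-1}+\tfrac12G_{gg},\qquad G_{ss}=\tau n\varphi^{n-1}+\tfrac14G_{gg}.
\]
Using only $0<\varphi<3$, we obtain
\begin{equation}\label{Gs}
0<G_g\leq\frac{3}{n-1}G_{gg},\qquad G_{gg}\leq4G_{ss},\qquad 0<G_{gs}\leq2G_{ss}.
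\end{equation}
Let $\ell=|T^{-1}e|$, $\nu=T^{-1}e/\ell$, $q=TDg(z)$ and
\[
X=\Big(1+\frac{2G_g}\rho\Big)TD^2v(z)T,\qquad Y=TD^2v(z+se)T .
\]
By the equation and (F1), $F(X)\geq0\geq F(Y)$. The second derivative of $W$ in the direction $(T\xi,t/\ell)$ is nonnegative. Since $|(T\xi)''|\leq|\xi|$, this implies
\begin{equation}\label{second}
Y[\xi+t\nu]-X[\xi]\geq\frac{G_{ss}}{\ell^2}t^2+2\frac{G_{gs}}{\ell}t\,(q\cdot\xi)+G_{gg}(q\cdot\xi)^2-\frac{4AG_g}{\rho}|\xi|^2 .
\end{equation}
Lemma \ref{alg} applies with $\delta=\kappa G_g$. As $\ell\leq R$, it gives
\begin{equation}\label{final}
G_{ss}\leq R^2\kappa\,G_g+2R\,G_{gs}\sqrt{\kappa G_g/G_{gg}}.
\end{equation}
By \eqref{Gs} and the choice of $n$ we reach the contradiction
\[
1\leq\frac{12R^2\kappa}{n-1}+4\sqrt{\frac{3R^2\kappa}{n-1}}\leq\frac1{16}+\frac12 .
\]

In general we use the sup- and inf-convolutions $v^\lambda$ and $v_\lambda$ of $v$, see \cite[Appendix]{CIL}. For small $\lambda>0$ they are Lipschitz in $B_{3/4}$, the first is a semiconvex subsolution and the second a semiconcave supersolution there, and both tend to $v$ uniformly as $\lambda\to0$. Let $W_\lambda$ be obtained from $W$ by writing $v_\lambda(z+se)$ for $v(z+se)$ and $v^\lambda(z)$ for $v(z)$, also inside $g$ and $\varphi$. Fix $\lambda$ so small that $W_\lambda$ has an interior minimum point $(z_0,s_0)$ at which $0<\varphi<3$.

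Near this point $W_\lambda$ is semiconcave, because $G$ is smooth and increasing in $g$. For almost every $(z,s)$, the function $v^\lambda$ has a second order expansion at $z$ and $v_\lambda$ has one at $z+se$. Apply Jensen's lemma \cite[Lemma A.3]{CIL} to $W_\lambda+|(z,s)-(z_0,s_0)|^4$. We find such points $(z_i,s_i)\to(z_0,s_0)$ with $D^2W_\lambda(z_i,s_i)\geq-o(1)I$. At these points $F(X)\geq0\geq F(Y)$, and \eqref{second} holds up to an error $o(1)(t^2+|\xi|^2)$. Applying Lemma \ref{alg} and then letting $i\to\infty$, we get \eqref{final} at $(z_0,s_0)$. This is again impossible.

\textbf{Step 3.} Dividing $W\geq0$ by $s$ and letting $s\to0$, we obtain
\[
Dv(z)\cdot e\geq\mu+\tau\big(g(z)+\tfrac12\big)_+^n\qquad\text{a.e. in }B_\rho .
\]
It suffices to take $\ep\leq\min\{\rho/4,\,4^{-n}\tau\}$ such that $L\ep+A\ep^2\leq\rho/8$, which ensures $g\geq-1/4$ in $B_\ep$.
\end{proof}

\subsection{Decay of the gradient range}

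For a Lipschitz function $v$ on an open set $U$, let $\cK(v,U)$ be the closed convex hull of the values of $Dv$ at the points of differentiability in $U$. For each $e$, the minimum of $p\cdot e$ over $p\in\cK(v,U)$ is the essential infimum of $Dv\cdot e$ in $U$. We denote Lebesgue measure by $|\cdot|$.

\begin{proposition}\label{volume}
There is $\delta=\delta(N,k,\theta)\in(0,1)$ such that the following holds. Let $T$ be symmetric, with eigenvalues $t_1\geq\dots\geq t_N>0$, and let $t_{N-k+1}\geq1/\delta$. Let $v$ be a Lipschitz solution of \eqref{eqT} and let $K\supset\cK(v,B_1)$ be a compact convex set with
\begin{equation}\label{john}
\ol B_1\subset K+T^{-1}\ol B_1\subset\ol B_N .
\end{equation}
Then
\[
|\cK(v,B_\delta)+T^{-1}\ol B_1|\leq(1-\delta)\,|K+T^{-1}\ol B_1| .
\]
\end{proposition}

\begin{proof}
Suppose that the statement fails for $\delta=1/n$, $n\geq2$, with data $F_n,T_n,v_n,K_n$. Conditions (F1)--(F3) are preserved by rotations, so we may assume $T_n=\diag(t_{1,n},\dots,t_{N,n})$. We may also assume $v_n(0)=0$. By \eqref{john}, $v_n$ is $N$-Lipschitz and $\|T_n^{-1}\|\leq N$. Along a subsequence, $v_n\to v$ uniformly,
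\[
K_n\to K,\qquad \cK(v_n,B_{1/n})\to K'\subset K
\]
in the Hausdorff distance, and
\[
T_n^{-1}\to S=\diag(0,\dots,0,s_{d+1},\dots,s_N),\qquad s_i>0,\quad N-k+1\leq d\leq N .
\]
The compact convex sets $K'+S\ol B_1\subset K+S\ol B_1$ have the same positive volume, hence they coincide. Comparing support functions, we find $K'=K$.

Let $m(z)=\min_{p\in K}p\cdot z$ and $E_j=\Span\{e_1,\dots,e_j\}$, with $E_0=\{0\}$. Integrating the gradient along segments gives $v\geq m$. From $\ol B_1\subset K+S\ol B_1$ we get
\begin{equation}\label{cone}
m(z)\leq-|z|\qquad\text{for }z\in E_d=\ker S.
\end{equation}

\textbf{Step 1.} We show that $v=m$ in $\ol B_{1/2}$. This is true on $E_0$. Assume it is true on $E_j\cap\ol B_{1/2}$ for some $j\leq d$, $j<N$. We prove it on $E_{j'}\cap\ol B_{1/2}$, where $j'=j+1$ if $j<d$ and $j'=N$ if $j=d$.

Suppose that $v(e)=m(e)+2c$ for some $e\in E_{j'}\cap\ol B_{1/2}$ and $c>0$. By (F1), $v_n$ also solves \eqref{eqT} with the matrix $\widetilde T_n=T_n/t_{j+1,n}$, whose entries of index $i>j$ are at most $1$. The sequence $|\widetilde T_n^{-1}e|$ is bounded. Indeed, if $j<d$ it is at most $|e|$, because $e\in E_{j+1}$; if $j=d$, both $t_{d+1,n}$ and $T_n^{-1}$ are bounded. Moreover, for $z=(z',z'')\in B_{1/2}$ with $z'\in\R^j$, the inductive hypothesis and \eqref{cone} give
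\[
v(z)\leq v(z',0)+N|z''|\leq-|z'|+N|z''| .
\]
Thus, for $n$ large, Proposition \ref{hopf} applies to $v_n$ with $L=N$, with $\mu=\mu_n:=\min_{p\in K_n}p\cdot e$, and with $\ep$ independent of $n$. It gives $Dv_n\cdot e\geq\mu_n+\ep$ a.e. in $B_\ep$. In the limit, $p\cdot e\geq m(e)+\ep$ for all $p\in K'$, which contradicts $K'=K$.

\textbf{Step 2.} We show that the cone $m$ is too sharp to be a limit of subsolutions. Let $p_0$ be in the relative interior of $K$ and let $\Pi$ be the orthogonal projection onto $\Span(K-p_0)$. For some $c_0>0$,
\[
m(z)\leq p_0\cdot z-c_0|\Pi z|\qquad\text{for all }z.
\]
The function $m$ is linear on $\ker\Pi$, so \eqref{cone} implies $\ker\Pi\cap\ker S=\{0\}$. In particular $\Pi$ has rank at least $d\geq N-k+1$. Let $\gamma=\theta/(2N^3)$ and
\[
\psi_n(z)=p_0\cdot z-|\Pi z|^2+\gamma|T_n^{-1}z|^2 .
\]
By Step 1, $v_n-\psi_n$ converges uniformly in $B_{1/2}$ to a function which vanishes at $0$ and does not exceed $-c_0|\Pi z|+|\Pi z|^2-\gamma|Sz|^2$. This function has a strict local maximum at $0$. So $v_n-\psi_n$ has a local maximum for $n$ large, and by \eqref{shift} and \eqref{neg}
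\[
0\leq F_n(-T_n\Pi T_n+\gamma I)\leq\theta\lambda_{N-k+1}(-T_n\Pi T_n)+N\gamma .
\]
The matrix $T_n\Pi T_n$ has the same eigenvalues as $\Pi T_n^2\Pi\geq N^{-2}\Pi$, so at least $N-k+1$ of them are not smaller than $N^{-2}$. Hence $0\leq-\theta N^{-2}+N\gamma<0$, a contradiction.
\end{proof}

We can now prove that the gradient is H\"older continuous in $k$ directions.

\begin{theorem}\label{grad}
There are $\alpha_0\in(0,1]$ and $C$, depending only on $N,k,\theta$, such that the following holds. If $u$ is a $1$-Lipschitz solution of $F(D^2u)=0$ in $B_1$ and $0<r\leq1$, there exist a $k$-dimensional subspace $V$ and $p\in\R^N$ with
\[
|\pi_V(Du-p)|\leq Cr^{\alpha_0}\qquad\text{a.e. in }B_r .
\]
\end{theorem}

\begin{proof}
Fix $L\geq1$ and let $w=Lu$. We construct open ellipsoids $B_1=U_0\supset U_1\supset\cdots$ centred at $0$. Given $U_n$, let $\widehat K_n=\cK(w,U_n)+\ol B_1$. By John's lemma there are $p_n\in\R^N$ and a symmetric matrix $T_n>0$ with
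\begin{equation}\label{johnn}
p_n+T_n\ol B_1\subset\widehat K_n\subset p_n+NT_n\ol B_1 .
\end{equation}
Let $\rho_n$ be the largest number such that $\rho_nT_n^{-1}B_1\subset U_n$, and set $U_{n+1}=\delta\rho_nT_n^{-1}B_1$, with $\delta$ as in Proposition \ref{volume}. Each $\widehat K_n$ contains a unit ball and is contained in $\ol B_{2L}$. Therefore
\begin{equation}\label{Tn}
N^{-1}I\leq T_n\leq2LI,\qquad |B_1|\leq|\widehat K_n|\leq(2L)^N|B_1| .
\end{equation}

\textbf{Step 1.} We bound the number of steps needed to make $k$ axes short. The function
\[
v(z)=\rho_n^{-1}w(\rho_nT_n^{-1}z)-p_n\cdot T_n^{-1}z
\]
solves \eqref{eqT} with $T=T_n$. Its gradient $T_n^{-1}(Dw-p_n)$ takes values in $K=T_n^{-1}(\cK(w,U_n)-p_n)$, and \eqref{johnn} is \eqref{john} for this set. If fewer than $k$ eigenvalues of $T_n$ are smaller than $1/\delta$, Proposition \ref{volume} gives $|\widehat K_{n+1}|\leq(1-\delta)|\widehat K_n|$. In view of \eqref{Tn}, there must be an index
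\begin{equation}\label{steps}
n_*\leq\frac N\delta\log(2L)
\end{equation}
for which $k$ eigenvalues of $T_{n_*}$ are smaller than $1/\delta$. If $V$ is spanned by corresponding eigenvectors, \eqref{johnn} yields
\begin{equation}\label{thin}
|\pi_V(Dw-p_{n_*})|\leq N/\delta\qquad\text{a.e. in }U_{n_*} .
\end{equation}

\textbf{Step 2.} We bound the size of $U_{n_*}$ from below. Let $Q_n=T_n^{-1}T_{n+1}$. From $\widehat K_{n+1}\subset\widehat K_n$ and \eqref{johnn} we get $\|Q_n\|\leq N$, and so $\|Q_n^{-1}\|\leq N^{N-1}/\det Q_n$. Hence
\[
\rho_{n+1}=\frac{\delta\rho_n}{\|T_nT_{n+1}^{-1}\|}=\frac{\delta\rho_n}{\|Q_n^{-1}\|}\geq\delta N^{1-N}\,\frac{\det T_{n+1}}{\det T_n}\,\rho_n .
\]
The determinants telescope. Using \eqref{Tn} and $\rho_0\geq1/N$, we obtain
\[
\rho_n\geq N^{-1}(\delta N^{1-N})^n(2NL)^{-N}.
\]
Also $U_n$ contains the ball of radius $\rho_n/(2L)$ centred at $0$. By \eqref{steps}, there are $c\in(0,1)$ and $\kappa\geq1$, depending only on $N$ and $\delta$, such that $U_{n_*}\supset B_{cL^{-\kappa}}$.

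If $r\leq c$, choose $L=(c/r)^{1/\kappa}$ and divide \eqref{thin} by $L$. This proves the theorem with $\alpha_0=1/\kappa$. For $r>c$ one can take $p=0$.
\end{proof}

\subsection{Approximation by cylinders}

A supersolution which is almost linear in $k$ directions is almost concave in the remaining ones.

\begin{lemma}\label{cyl}
Let $u$ be a Lipschitz supersolution of $F(D^2u)=0$ in $B_{3r}$. Suppose that $|\pi_V(Du-p)|\leq\omega$ a.e. in $B_{3r}$, where $\dim V=k$ and $\omega>0$. Then there is a concave $k$-cylinder $\phi$ such that $|u-\phi|\leq2k\omega r/\theta$ in $B_r$.
\end{lemma}

\begin{proof}
We may assume $p=0$ and $k<N$, the case $k=N$ being obvious. For $y\in V^\perp$ with $|y|<r$ let
\[
\bar u(y)=\min\Big\{u(x+y)+\frac\omega r|x|^2:\ x\in V,\ |x|\leq2r\Big\}.
\]
Since $|u(x+y)-u(y)|\leq\omega|x|$, every minimizer satisfies $|x|\leq r$, and
\[
|u(x+y)-\bar u(y)|\leq\omega r\qquad\text{for }x\in V,\ |x|<r
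\]
holds after adding the constant $\omega r/8$ to $\bar u$ and to the right hand side. More precisely,
\begin{equation}\label{ubar}
-\omega r\leq u(x+y)-\bar u(y)\leq\tfrac54\omega r .
\end{equation}
Let $\psi\in C^2$ touch $\bar u$ from below at $y_0$, and let $x_0$ be a minimizer for $y_0$. Then $\psi(y)-\omega|x|^2/r$ touches $u$ from below at $x_0+y_0$. Let $X$ be the matrix $D^2\psi(y_0)$, extended by $0$ on $V$. We have $F(X-\frac{2\omega}{r}\pi_V)\leq0$, so $F(X)\leq2k\omega/r$ by (F2). As $\lambda_{N-k+1}(X)\geq0$, \eqref{pos} gives $\lambda_N(X)\leq2k\omega/(\theta r)$.

By the viscosity characterization of concavity \cite[Lemma 1]{ALL}, the function
\[
\phi(x+y)=\bar u(y)+\frac{k\omega}{\theta r}\Big(\frac{r^2}2-|y|^2\Big)
\]
is concave. It is constant along $V$, and by \eqref{ubar} it satisfies $|u-\phi|\leq(\frac54+\frac k{2\theta})\omega r\leq2k\omega r/\theta$ in $B_r$.
\end{proof}

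Theorem \ref{grad} and Lemma \ref{cyl} prove Theorem \ref{main}, with exponent $\alpha_0$, for Lipschitz solutions of $F(D^2u)=0$.

\section{Forcing term, first order term and coefficients}

Dividing $u$ by a constant, we assume from now on that $\osc_{B_1}u+M\leq1$. Constants denoted by $C$ depend only on $N,k,\theta,\Lambda,b$. Note that $\Lambda\geq1$.

\subsection{Lipschitz bound}

For $\sigma=I$ and $b=0$ the next result is contained in \cite[Theorem 1.1]{CF}. We adapt the argument of that paper to \eqref{eq}.

\begin{proposition}\label{lip}
If $u$ satisfies \eqref{eq}, then $u$ is $L$-Lipschitz in $B_{3/4}$, where $L=L(N,k,\theta,\Lambda,b)\geq32$.
\end{proposition}

\begin{proof}
Let $r_0\in(0,1/16]$ be a constant to be chosen, $L=2/r_0$ and $\omega(r)=r-\frac12r^{5/4}$. Given $z\in B_{3/4}$, it is enough to show that
\[
u(x)-u(y)-L\omega(|x-y|)-64|x-z|^2\leq0\qquad\text{for }|x-z|\leq\tfrac18,\ |x-y|\leq r_0 .
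\]
Otherwise this function has a positive maximum at an interior point $(x,y)$, with $r=|x-y|>0$. The Hessian of $L\omega(|\cdot|)$ at $x-y$ has the eigenvalues $-\frac5{32}Lr^{-3/4}$ and $L\omega'(r)/r\leq L/r$. The theorem of sums \cite[Theorem 3.2]{CIL}, used with a small parameter, provides
\[
\big(p+128(x-z),X+128I\big)\in\ol J^{2,+}u(x),\qquad (p,Y)\in\ol J^{2,-}u(y),
\]
with $|p|\leq L$ and
\[
X[\xi]-Y[\eta]\leq\frac{2L}r|\xi-\eta|^2\quad\text{for all }\xi,\eta,\qquad \lambda_N(Y)\geq\frac L8r^{-3/4}.
\]
Set $X'=\sigma(x)^TX\sigma(x)-4\Lambda^2LrI$, $Y'=\sigma(y)^TY\sigma(y)$ and $A=4\Lambda^2L/r$. By \eqref{sigma},
\[
X'[\xi]-Y'[\eta]\leq A|\xi-\eta|^2,\qquad \mu:=\lambda_N(Y')\geq\mu_0:=\frac{Lr^{-3/4}}{8\Lambda^2}.
\]
In particular $X'\leq Y'$. Take for $\xi$ a unit eigenvector of $\lambda_N(X')$ and $\eta=A\xi/(A+\mu)$. This gives $\lambda_N(X')\leq A\mu/(A+\mu)$. Since $\mu_0\leq A$, (F2) yields
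\[
F(Y')-F(X')\geq\theta\big(\lambda_N(Y')-\lambda_N(X')\big)\geq\frac{\theta\mu^2}{A+\mu}\geq\frac{\theta\mu_0^2}{2A}=\frac{\theta L}{512\Lambda^6\sqrt r}.
\]
On the other hand \eqref{eq} and \eqref{shift} give $F(Y')-F(X')\leq CL$, with $C$ independent of $r_0$. This is absurd if $r_0$ is small.
\end{proof}

\subsection{Freezing the coefficients}

\begin{lemma}\label{freeze}
Let $u$ satisfy \eqref{eq}, $x_0\in B_{1/2}$, $\sigma_0=\sigma(x_0)$ and $0<\rho\leq1/(2L)$. Let $v$ be the solution of
\[
\left\{\begin{array}{cl}
F(\sigma_0^TD^2v\,\sigma_0)=0&\text{in }B_\rho(x_0)\\
v=u&\text{on }\partial B_\rho(x_0).
\end{array}\right.
\]
Then $|u-v|\leq C\rho^2$ in $B_\rho(x_0)$.
\end{lemma}

\begin{proof}
For $A>0$, let $(x,y)$ be a maximum point of
\[
\Psi(x,y)=u(x)-v(y)-\frac{|x-y|^2}{2\rho^2}+A|y-x_0|^2
\]
in $\ol B_{1/8}(x_0)\times\ol B_\rho(x_0)$. From $\Psi(x,y)\geq\Psi(y,y)$ and Proposition \ref{lip} we get $|x-y|\leq2L\rho^2\leq\rho$. Thus $|x-x_0|\leq2\rho<1/8$.

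Suppose that $y\in B_\rho(x_0)$. The theorem of sums gives matrices with $X[\xi]-Y[\eta]\leq3\rho^{-2}|\xi-\eta|^2$ and
\[
F\big(\sigma(x)^TX\sigma(x)\big)\geq-2bL-1,\qquad F\big(\sigma_0^T(Y+2AI)\sigma_0\big)\leq0 .
\]
By \eqref{sigma}, $\sigma(x)^TX\sigma(x)\leq\sigma_0^TY\sigma_0+12\Lambda^2I$ and $\sigma_0^T\sigma_0\geq\Lambda^{-2}I$. Hence, by \eqref{shift},
\[
2Ak\theta\Lambda^{-2}\leq2bL+1+12N\Lambda^2 .
\]
We fix $A$ so that this fails. Then $y\in\partial B_\rho(x_0)$, and in $B_\rho(x_0)$ we have
\[
u-v\leq\Psi(x,y)\leq L|x-y|+A\rho^2\leq(2L^2+A)\rho^2 .
\]
The bound for $v-u$ is obtained in the same way, with $v(y)-u(x)$ in place of $u(x)-v(y)$ in $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $r$ is smaller than any given constant, since for the other radii a constant function $\phi$ will do. Let
\[
\rho=r^{\frac{1+\alpha_0}{2+\alpha_0}},\qquad \alpha=\frac{\alpha_0}{2+\alpha_0}.
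\]
Then $\rho$ and $r/\rho$ are small, and $\rho^2=r(r/\rho)^{\alpha_0}=r^{1+\alpha}$. Take $v$ from Lemma \ref{freeze}. Its oscillation is at most $C\rho$, so
\[
\widetilde v(z)=\frac1\rho\,v\Big(x_0+\frac\rho\Lambda\sigma_0z\Big)
\]
solves $F(D^2\widetilde v)=0$ in $B_1$ and has oscillation at most $C$. By Proposition \ref{lip} it is $C$-Lipschitz in $B_{3/4}$. Theorem \ref{grad}, rescaled to this ball, and Lemma \ref{cyl} give a concave $k$-cylinder within $C(r/\rho)^{1+\alpha_0}$ of $\widetilde v$ in $B_{\Lambda^2r/\rho}$.

The image of this last ball under $z\mapsto x_0+\frac\rho\Lambda\sigma_0z$ contains $B_r(x_0)$, and affine changes of variables preserve concave $k$-cylinders. We thus find one, $\phi$, such that
\[
|u-\phi|\leq|u-v|+|v-\phi|\leq C\rho^2+Cr(r/\rho)^{\alpha_0}\leq Cr^{1+\alpha}\qquad\text{in }B_r(x_0).\qedhere
\]
\end{proof}

\subsection{Application: superdifferential and singular set}

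\begin{proof}[Proof of Corollary \ref{cor}]
(i) Denote by $g(t)$ the left hand side of the inequality, and let $\ell=|x-y|$. Theorem \ref{main} in the ball $B_{2\ell}(x)$ gives $g(t)\leq C\ell^{1+\alpha}$ if $\ell\leq1/8$, and for larger $\ell$ this bound is trivial. Let $0<t\leq1/2$. Applying the same bound at the midpoint of $y$ and $y+2t(x-y)$, we get $g(t)-\frac12g(2t)\leq C(t\ell)^{1+\alpha}$, that is,
\[
\frac{g(t)}t\leq\frac{g(2t)}{2t}+Ct^\alpha\ell^{1+\alpha}.
\]
We iterate until $2^nt\in(1/2,1]$ and sum the geometric series, obtaining $g(t)\leq Ct\ell^{1+\alpha}$. For $t\geq1/2$ we exchange $x$ and $y$.

By (i) and a rescaling around each point, $u$ is locally semiconcave in $B_1$ with modulus $Cr^\alpha$, in the terminology of \cite{CS}. For such functions it is known \cite[Sections 3.3 and 4.1]{CS} that $D^+u(x)$ is nonempty, compact and convex, that
\begin{equation}\label{touch}
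u(y)\leq u(x)+q\cdot(y-x)+C|y-x|^{1+\alpha}\qquad\text{for }x,y\in B_{1/2},\ q\in D^+u(x),
\end{equation}
and that all the assertions in (iii) hold, apart from the bound on the dimension.

(ii) Let $\phi$ be given by Theorem \ref{main} in $B_{2r}(x_0)$, with subspace $V$ and vector $p$. For $x\in B_r(x_0)$, $q\in D^+u(x)$ and $h\in V$ with $|h|=r$, \eqref{touch} gives
\[
q\cdot h\geq u(x+h)-u(x)-Cr^{1+\alpha}\geq p\cdot h-Cr^{1+\alpha}.
\]
As $h$ is arbitrary, $|\pi_V(q-p)|\leq Cr^\alpha$.

(iii) Let $r\to0$ in (ii), along a sequence for which the subspaces converge to some $V_0$. Then $\pi_{V_0}$ is constant on $D^+u(x_0)$, so that $\dim D^+u(x_0)\leq N-k$. By rescaling, this holds at every point of $B_1$.
\end{proof}

\section{Convex operators}\label{sec:convex}

For convex functions of the eigenvalues, conditions (F2) and (F3) come for free. The following is a form of the partial uniform ellipticity found by Yuan \cite{Y}, for which we include a short proof.

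\begin{proposition}\label{convex}
Let $F$ be convex, nondecreasing and invariant under orthogonal conjugation. Assume {\rm(F1)} and $F(-I)<0$. Then a positive multiple of $F$ satisfies {\rm(F2)} and {\rm(F3)} for some $k$ and $\theta$.
\end{proposition}

\begin{proof}
The restriction of $F$ to diagonal matrices is the support function of a compact convex subset of $\R^N$, invariant under permutations. This set lies in $[0,\infty)^N$ because $F$ is nondecreasing, and it does not contain $0$ because $F(-I)<0$. After multiplying $F$ by a constant, it lies in $[0,1]^N$. Let $\cA$ be the compact set of its elements with $a_1\leq\dots\leq a_N$. By the rearrangement inequality,
\[
F(X)=\max_{a\in\cA}\sum_{i=1}^Na_i\lambda_i(X).
\]
Let $k\geq1$ be the least number of nonzero entries of an element of $\cA$. An element realizing this number gives (F3). By compactness, $\theta=\min_{a\in\cA}a_{N-k+1}$ is positive. Each of the sums above satisfies (F2) with this $\theta$, and therefore so does their maximum.
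\end{proof}

\begin{remark}
Theorem \ref{main} therefore applies to the Hessian equations of Caffarelli, Nirenberg and Spruck \cite{CNS}. Let $\Gamma\neq\R^N$ be an open, convex, symmetric cone containing $(0,\infty)^N$. Let $g$ be concave and homogeneous of degree one on $\ol\Gamma$, positive in $\Gamma$ and zero on $\partial\Gamma$. The operator
\[
F(X)=\inf\{t\in\R:\ \lambda(tI-X)\in\Gamma\}
\]
satisfies the hypotheses of Proposition \ref{convex}. We have $F(-X)\leq0$ exactly when $\lambda(X)\in\ol\Gamma$, and in that case $g(\lambda(X))\geq-F(-X)\,g(1,\dots,1)$, since $g$ is superadditive. Let $w$ be a continuous admissible viscosity solution of $g(\lambda(D^2w))=f$, with $f\geq0$ bounded. Then $u=-w$ satisfies
\[
-\frac{\|f\|_\infty}{g(1,\dots,1)}\leq F(D^2u)\leq0 .
\]
So in a ball of radius $r$ the function $w$ is within $Cr^{1+\alpha}$ of a convex cylinder, with an exponent that depends only on $\Gamma$.
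\end{remark}

\begin{thebibliography}{99}

\bibitem{ALL} O. Alvarez, J.-M. Lasry, P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem{AS} L. Ambrosio, H. M. Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom. 43 (1996), 693--737.

\bibitem{BGI1} I. Birindelli, G. Galise, H. Ishii, \emph{A family of degenerate elliptic operators: maximum principle and its consequences}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 417--441.

\bibitem{BGI2} I. Birindelli, G. Galise, H. Ishii, \emph{Existence through convexity for the truncated Laplacians}, Math. Ann. 379 (2021), 909--950.

\bibitem{C} L. A. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. 44 (1991), 965--969.

\bibitem{CC} L. A. Caffarelli, X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, AMS Colloquium Publications 43, 1995.

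\bibitem{CNS} L. A. Caffarelli, L. Nirenberg, J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.

\bibitem{CF} E. Caneti, F. Ferrari, \emph{Interior Lipschitz estimates for a class of degenerate elliptic equations}, arXiv:2612.08925.

\bibitem{CS} P. Cannarsa, C. Sinestrari, \emph{Semiconcave functions, Hamilton--Jacobi equations, and optimal control}, Birkh\"auser, 2004.

\bibitem{CW} K.-S. Chou, X.-J. Wang, \emph{A variational theory of the Hessian equation}, Comm. Pure Appl. Math. 54 (2001), 1029--1064.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DS} D. De Silva, O. Savin, \emph{Minimizers of convex functionals arising in random surfaces}, Duke Math. J. 151 (2010), 487--532.

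\bibitem{FG} F. Ferrari, G. Galise, \emph{A regularity result for a class of non-uniformly elliptic operators}, Arch. Math. 118 (2022), 539--548.

\bibitem{FV} F. Ferrari, A. Vitolo, \emph{Regularity properties for a class of non-uniformly elliptic Isaacs operators}, Adv. Nonlinear Stud. 20 (2020), 213--241.

\bibitem{HL} F. R. Harvey, H. B. Lawson, \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. 62 (2013), 149--169.

\bibitem{HLT} J.-Y. Hung, J. Liu, N. Trudinger, \emph{A new approach to interior estimates for fully nonlinear elliptic equations}, arXiv:2610.15457.

\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{K} N. V. Krylov, \emph{On the general notion of fully nonlinear second-order elliptic equations}, Trans. Amer. Math. Soc. 347 (1995), 857--895.

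\bibitem{OS} A. M. Oberman, L. Silvestre, \emph{The Dirichlet problem for the convex envelope}, Trans. Amer. Math. Soc. 363 (2011), 5871--5886.

\bibitem{Sha} J.-P. Sha, \emph{$p$-convex Riemannian manifolds}, Invent. Math. 83 (1986), 437--447.

\bibitem{Wu} H. Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ. Math. J. 36 (1987), 525--548.

\bibitem{Y} R. Yuan, \emph{On the partial uniform ellipticity and complete conformal metrics with prescribed curvature functions on manifolds with boundary}, arXiv:2011.08580.

\end{thebibliography}

\end{document}
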